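# The fractonic Berezinskii–Kosterlitz–Thouless point beyond perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipole defects can destroy a fractonic liquid much as vortices destroy a planar superfluid. For the three-dimensional sine-Gordon model dual to the plaquette-dimer liquid, a perturbative renormalization group calculation has placed this transition at stiffness $\kappa=2$. We prove that this is the exact threshold at vanishing fugacity, and we determine the behavior on both sides. For every $\kappa<2$ and small fugacities, the full propagator equals the free fractonic one up to a factor close to one, uniformly in momentum. For every $\kappa>2$ and every positive dipole fugacity, the dipole field has bounded fluctuations. The proofs use a convergent energy-shell renormalization group and correlation inequalities that accumulate screening over many scales.

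## I. Introduction

In a fractonic liquid, subsystem conservation laws make the dispersion vanish along whole lines in momentum space. Lattice-scale modes then survive at arbitrarily low energy. This UV/IR mixing makes it hard to decide whether the liquid is stable. The usual test is to compute the dimensions of defect operators in the free theory. It was applied to the exciton Bose liquid in Ref. [1] and cast as a renormalization group (RG) in Ref. [2].

Much more is known about the ordinary Berezinskii–Kosterlitz–Thouless (BKT) transition [3]. Fröhlich and Spencer proved that the critical phase exists [4]. At small fugacity it has been controlled up to the marginal coupling [5] and along the transition line [6]. A recent preprint obtains the universal critical stiffness of planar discrete Gaussian models [7].

You and Moessner proposed a fractonic version of this transition in a three-dimensional plaquette-dimer model [8]. Grosvenor, Lier and Surówka analyzed it with an energy-shell RG [9]. At first order in the fugacities they found $\kappa_c=2$ for the lattice dispersion. At second order they found that no non-fractonic gradient terms are generated. The related XY-plaquette model has since been simulated [10].

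These calculations leave both sides of the transition open. Below the threshold, higher orders generate infinitely many operators, and some of them are marginal. Above it, the flow leaves the perturbative region. The planar theorems do not apply, since different planes are coupled and the covariance within one plane does not come from a local action. Here we control both sides without truncation. To our knowledge, this is the first non-perturbative determination of the fractonic BKT threshold.

## II. The dual model and its critical point

We take the model of Ref. [9] on the torus $(\mathbb Z/L\mathbb Z)^3$, with weight $e^{-\sum\mathcal L}$ and

$$
\mathcal L=\frac{\kappa_{xy}}2(\nabla_x\nabla_yh)^2+\frac{\kappa_z}2(\nabla_zh)^2+\frac{m^2}2h^2-2\sum_I\alpha_I\cos(2\pi f_I).\tag{1}
$$

Here $\nabla$ is the lattice difference and $f_I=h,\nabla_xh,\nabla_yh$ for $I=0,x,y$. We take $\alpha_I\ge0$, with the sign of the cosines chosen to favor integer heights. The mass regulates the zero modes and is removed after $L\to\infty$. We write $\kappa=\sqrt{\kappa_{xy}\kappa_z}$ and $\alpha=\max_I\alpha_I$. For $\mathbf p=(p,q,k)$ the dispersion is

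$$
\epsilon_{\mathbf p}=\kappa_{xy}P^2Q^2+\kappa_zK^2,\qquad (P,Q,K)=2\left(|\sin\tfrac p2|,|\sin\tfrac q2|,|\sin\tfrac k2|\right).\tag{2}
$$

Let $G(\mathbf p)$ be the Fourier transform of $\langle h(0)h(\mathbf r)\rangle$. Let $D(u)=\nabla_xh(0,u)$, with $u=(y,z)$, be the dipole field in the plane $x=0$.

**Theorem 1.** *Let $\kappa<2$. There is a constant $C$, depending only on $\kappa_{xy}$ and $\kappa_z$, such that for $\alpha\le1/C$, $0<m\le1/C$, $L\ge C/m$ and all $\mathbf p$,*

$$
\frac{1-C\alpha^{1/4}}{\epsilon_{\mathbf p}+m^2}\le G(\mathbf p)\le\frac1{\epsilon_{\mathbf p}+m^2}.\tag{3}
$$

**Theorem 2.** *Let $\kappa>2$ and $\alpha_x>0$. There is a constant $C$, depending only on $\kappa_{xy}$, $\kappa_z$ and $\alpha_x$, such that for all $u$ and all $m>0$,*

$$
\limsup_{L\to\infty}\,\langle(D(u)-D(0))^2\rangle\le C.\tag{4}
$$

We need a few general facts. Let $\varphi$ be a centered Gaussian vector with covariance matrix $\mathsf C$ and quadratic form $E(\rho)=\rho\cdot\mathsf C\rho$. Let $V(\varphi)=\sum_aJ_a\cos(\rho_a\cdot\varphi)$ with $J_a\ge0$. Write $\langle\cdot\rangle$ for the measure reweighted by $e^V$, and set $Z(\psi)=\mathbb E\,e^{V(\varphi+\psi)}$. A shift of variables gives

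$$
-\operatorname{Hess}\ln Z(0)=\mathsf C^{-1}-\mathsf C^{-1}\langle\varphi\varphi^{\intercal}\rangle\mathsf C^{-1}.\tag{5}
$$

The following inequalities go back to Refs. [11–13]. App. A recalls their proofs.

**Lemma 1.**

- *(a) Any two observables $\cos(f\cdot\varphi)$ are nonnegatively correlated. In particular, their means increase with each $J_a$.*
- *(b) $\langle e^{f\cdot\varphi}\rangle$ and $\langle(f\cdot\varphi)^2\rangle$ decrease with each $J_a$ and increase with $E$.*
- *(c) $Z(\psi)/Z(0)$ increases with $E$.*

Part (b) gives the upper bound in eq. (3). Below, $c$ and $C$ denote positive constants that may change from line to line.

## III. RG procedure

In this section and the next, $\kappa<2$, $\varphi=2\pi h$ and $\mathsf C=(2\pi)^2/(\epsilon_{\mathbf p}+m^2)$.

A *molecule* is an integer-valued function $\rho$ on the torus. It labels the operator $\cos(\rho\cdot\varphi)$. Its plane charges are $X(x)=\sum_{y,z}\rho$ and $Y(y)=\sum_{x,z}\rho$, and it is *neutral* if both vanish identically. Using the graph distance, define

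$$
\begin{gathered}
|\rho|=\sum_{\mathbf r}|\rho(\mathbf r)|,\qquad w(\rho)=\min_{\mathbf r_0}\sum_{\mathbf r}|\rho(\mathbf r)|\,|\mathbf r-\mathbf r_0|,\\
F_\ell(\rho)=\sup\{\rho\cdot f:\ |f|\le\ell,\ f\text{ is 1-Lipschitz}\}.
\end{gathered}\tag{6}
$$

The norm $F_\ell$ equals $1$ for a unit dipole and $\ell$ for a monopole. For $\rho\neq0$ and $1\le\ell\le\ell'$,

$$
F_\ell\ge1,\qquad F_{\ell'}\le\frac{\ell'}\ell F_\ell,\qquad F_{\ell'}\le\max\left(1,\frac w\ell\right)F_\ell\ \ \text{if }\sum\rho=0.\tag{7}
$$

For the last bound, subtract $f(\mathbf r_0)$ from $f$, truncate at $\pm w$, and rescale.

The next lemma, proved in App. B, supplies the energy shells.

**Lemma 2.** *There are constants $\Delta\in(2,3]$, $\tau_*\in(0,1)$ and $\ell_0\ge R\ge1$, and covariances $\mathsf C_\ell\le\mathsf C$ decreasing in $\ell\ge\ell_0$, with the following properties. Let $\ell_0\le\ell<\ell'\le1/m$ and $\Gamma=\mathsf C_\ell-\mathsf C_{\ell'}$. Call two molecules adjacent if their supports contain points whose difference obeys $|x|,|y|,|z|\le\ell'$ and $\min(|x|,|y|)\le R$.*

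- *(i) $\Gamma$ vanishes between the supports of non-adjacent molecules.*
- *(ii) If $\rho$ is not neutral and $\ell_*=\max(\ell,w(\rho))\le\ell'$, then $e^{-\tau_*\rho\cdot\Gamma\rho/2}\le C(\ell_*/\ell')^\Delta$. If $\sum\rho\ne0$, the exponent may be replaced by $5$.*
- *(iii) For pairwise non-adjacent neutral molecules with $w\le\ell'$, the matrix $\rho_i\cdot\mathsf C_{\ell'}\rho_j$ has norm at most $C$.*

As in Refs. [4,5], we write $Z(\psi)$ as a *mixture* of simpler positive functions. By this we mean an integral against a positive measure that does not depend on $\psi$. A *state* with parameters $(\ell,\zeta,\gamma,\tau)$ is a function

$$
\prod_{i\ \rm frozen}\big[1+a_i\cos(\rho_i\cdot\psi+s_i)\big]\ \mathbb E_{\tau\mathsf C_\ell}\prod_{i\ \rm active}\big[1+a_i\cos(\rho_i\cdot(\varphi+\psi)+s_i)\big],\tag{8}
$$

with arbitrary phases $s_i$. The active molecules are nonzero and obey

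$$
0\le a_i\,\omega(\rho_i)\le\zeta,\qquad\omega(\rho)=e^{\gamma|\rho|}\big(1+w(\rho)/\ell\big)^5F_\ell(\rho)^2,\tag{9}
$$

where we set $\omega(0)=1$. Moreover, each $\ell\times\ell$ square in an $xz$- or $yz$-plane meets at most $C_0$ active molecules, for a fixed constant $C_0\geq 1$.

Fixing the value of an independent Gaussian part of $\varphi$ only changes the phases. Inside a mixture we may therefore always lower the covariance.

**Proposition 3.** *Let $\zeta$ be small, and set $\lambda=\zeta^{-1/20}$ and $\delta=1/\ln\lambda$. Suppose $\gamma\in[\frac12,1]$, $\tau\in[\tau_*,1]$ and $\lambda\ell\le1/m$. Then a state is a mixture of states with*

$$
\ell'=\lambda\ell,\qquad\zeta'=\zeta\lambda^{-(\Delta-2)/2},\qquad\gamma'=\gamma-3\delta,\qquad\tau'=\frac{\tau}{1+C\delta}.\tag{10}
$$

*Each of these has at most $CL^3/\ell'^2$ new frozen molecules. They are neutral and obey $w\le\ell'$ and $a_iF_{\ell'}(\rho_i)^2\le\zeta^{1/4}$.*

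*Proof. Step 1: integrating out a shell.* Expand the active product and integrate over the field with covariance $\tau\Gamma$.

A *polymer* $g$ is an adjacency-connected set $S$ of active molecules, together with signs $\sigma_i=\pm1$. Put $\rho_g=\sum_S\sigma_i\rho_i$, $s_g=\sum_S\sigma_is_i$ and $\|g\|=\sum_S|\rho_i|$. Two polymers are compatible if no molecule of one equals or is adjacent to a molecule of the other. By Lemma 2(i), the result is

$$
\sum_{\mathcal T\ \rm compatible}\ \prod_{g\in\mathcal T}a_gc_g,\qquad a_g=2^{-|S|}e^{-\tau\rho_g\cdot\Gamma\rho_g/2}\prod_{i\in S}a_i,\tag{11}
$$

where $c_g=\cos(\rho_g\cdot(\varphi+\psi)+s_g)$.

Call $g$ *small* if $\rho_g$ is neutral and $w(\rho_g)\le\ell'$. Let $\omega'$ be the weight (9) with the new parameters. Set $a'_g=\zeta^{1/2}/\omega'(\rho_g)$ for small $g$, and $a'_g=\zeta'/\omega'(\rho_g)$ otherwise. Let $p_g=a_g/a'_g$.

A molecule $\rho_i$ is adjacent to at most $\Lambda|\rho_i|$ active molecules, where $\Lambda=C\lambda^2$. We claim that for each $i$,

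$$
\sum_{g\ni i}p_g\,e^{\delta\|g\|}\le\delta/\Lambda.\tag{12}
$$

Consider first a single molecule that is not small. By eq. (7) and Lemma 2(ii), the quantity $e^{\delta|\rho|}e^{-\tau\rho\cdot\Gamma\rho/2}\,\omega'/\omega$ is at most $C$ times

$$
\begin{cases}
\lambda^{-5}\lambda^2,& w>\ell',\\
(\ell/\ell_*)^5\,\lambda^2\,(\ell_*/\ell')^5,& w\le\ell',\ \sum\rho\ne0,\\
(\ell/\ell_*)^5\,(\ell_*/\ell)^2\,(\ell_*/\ell')^\Delta,& w\le\ell',\ \sum\rho=0.
\end{cases}
$$

Each expression is at most $\lambda^{-\Delta}$. The contribution to eq. (12) is thus at most $C\lambda^{-2-(\Delta-2)/2}$. A single small molecule contributes at most $\lambda^2\zeta^{1/2}=\lambda^{-8}$.

Now let $|S|\ge2$. The support of $\rho_g$ has diameter at most $\sum_S(2w(\rho_i)+3\ell')$. Hence

$$
1+\frac{w(\rho_g)}{\ell'}\le C\|g\|^2\prod_S\Big(1+\frac{w(\rho_i)}\ell\Big),\qquad F_{\ell'}(\rho_g)\le\lambda\|g\|\prod_SF_\ell(\rho_i).
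$$

Using $\|g\|^{12}\le C\delta^{-12}e^{\delta\|g\|}$, we obtain

$$
p_ge^{\delta\|g\|}\le\frac{C\lambda^2\,2^{-|S|}}{\delta^{12}\zeta'}\prod_{j\in S}\zeta e^{-\delta|\rho_j|}.
$$

Induction on the depth of a spanning tree gives $\sum_{S\ni i}\prod_{j\in S}(\delta/\Lambda)e^{-\delta|\rho_j|}\le\delta/\Lambda$, because $(1+\delta/\Lambda)^{\Lambda|\rho_i|}\le e^{\delta|\rho_i|}$. As $\zeta\le\delta/\Lambda$, the polymers with $|S|\ge2$ contribute at most

$$
C\lambda^2\delta^{-13}\Lambda\zeta^2/\zeta'\le C\delta^{-13}\lambda^{-15}.
$$

All three contributions are $o(\delta/\Lambda)$ as $\zeta\to0$. This proves eq. (12).

*Step 2: restoring the product form.* By eq. (12), the sum of $p_{g'}e^{\delta\|g'\|}$ over the polymers incompatible with $g$ is at most $\delta\|g\|$. Under this condition, the Kotecký–Preiss theorem [14] states that the partition function of any subfamily of polymers is nonzero whenever the activities have modulus at most $p_g$. By continuity it is positive at activities $-p_g$. For compatible families $\mathcal S$, the numbers

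$$
\pi(\mathcal S)=\sum_{\mathcal T\supseteq\mathcal S\ \rm compatible}(-1)^{|\mathcal T\setminus\mathcal S|}\prod_{g\in\mathcal T}p_g
$$

are therefore nonnegative. They form Shearer's measure [15]. Möbius inversion gives $\sum_{\mathcal S\supseteq\mathcal T}\pi(\mathcal S)=\prod_{\mathcal T}p_g$, so eq. (11) equals

$$
\sum_{\mathcal S}\pi(\mathcal S)\prod_{g\in\mathcal S}(1+a'_gc_g).\tag{13}
$$

In each term, an $\ell'\times\ell'$ square in an $xz$- or $yz$-plane meets at most one molecule. The polymers that are not small become the new active molecules. Those with $\rho_g=0$ give positive constants.

*Step 3: freezing.* For the other small polymers we use

$$
1+a\cos(\rho\cdot\varphi+s)=\sqrt{\frac\beta{2\pi}}\int dv\,e^{-\beta(\rho\cdot\varphi-v)^2/2}\big[1+ae^{1/(2\beta)}\cos(v+s)\big].\tag{14}
$$

We include $\rho\cdot\psi$ in $s$ and take $\beta=\delta/10$, so that $e^{1/(2\beta)}=\zeta^{-1/4}$. The bracket is then a frozen factor of the required size.

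At fixed $v$, the Gaussian factors do not depend on $\psi$. They shift the mean of $\varphi$, which only changes the phases. They also reduce its covariance. By Lemma 2(iii), the new covariance is at least $\tau\mathsf C_{\ell'}/(1+C\delta)$, and we lower it to this value. ∎

## IV. Stability of the fractonic liquid

We now prove the lower bound in eq. (3).

At each site, expand the exponential of the three cosines as $\sum_\rho b_\rho\cos(\rho\cdot\varphi)$. For $\ell=\ell_0$ and $\gamma=1$, these molecules obey $\omega(\rho)\le Ce^{2|\rho|}$. The exponential series then gives $b_0\ge\frac12$ and $\sum_{\rho\ne0}|b_\rho|\omega(\rho)\le C\alpha$. Choose one $\rho\ne0$ per site, with probability proportional to $|b_\rho|\omega(\rho)$. This writes $Z(\psi)$ as a mixture of states with $\zeta=C\alpha$, $\gamma=\tau=1$ and $C_0=O(\ell_0^2)$.

Apply Proposition 3 until $\lambda\ell>1/m$. Each step multiplies $\ln(1/\zeta)$ by $1+(\Delta-2)/40$. Thus $\sum\delta\le C/\ln(1/\alpha)$, and for small $\alpha$ the parameters $\gamma$ and $\tau$ stay in their allowed ranges.

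Finally, include the remaining Gaussian field in the mixture. The second derivative of the logarithm of a mixture is an average of second derivatives plus a variance. Therefore

$$
-\frac{d^2}{dt^2}\ln Z(t\psi)\Big|_{t=0}\le C\sup_{\rm states}\sum_ia_i(\rho_i\cdot\psi)^2.\tag{15}
$$

Let $\rho$ be neutral with $w(\rho)\le\ell$, and place its center $\mathbf r_0$ at the origin. By neutrality, $\rho\cdot e^{i\mathbf p\cdot\mathbf r}=\rho\cdot f$ with $f=e^{i\mathbf p\cdot\mathbf r}-e^{ipx}-e^{iqy}$. On the cube of radius $\ell$,

$$
|\nabla_xf|\le\ell P(Q+K),\qquad|\nabla_yf|\le\ell Q(P+K),\qquad|\nabla_zf|\le K.
$$

Extend the real and imaginary parts of $f-f(0)$ from the cube with the same Lipschitz constant, and truncate them. This gives

$$
|\rho\cdot e^{i\mathbf p\cdot\mathbf r}|^2\le C\ell^2F_\ell(\rho)^2\,\epsilon_{\mathbf p}.\tag{16}
$$

Take $\psi=\cos(\mathbf p\cdot\mathbf r)$ in eq. (15). The molecules frozen in one step contribute at most $CL^3\zeta^{1/4}\epsilon_{\mathbf p}$. Those still active at the end contribute at most $CL^3\zeta/\ell^2\le CL^3\zeta^{9/10}m^2$. Summing over the steps and using eq. (5), we find

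$$
(\epsilon_{\mathbf p}+m^2)-(\epsilon_{\mathbf p}+m^2)^2G(\mathbf p)\le C\alpha^{1/4}(\epsilon_{\mathbf p}+m^2).
$$

This proves Theorem 1.

## V. Proliferation of dipoles

From now on $\kappa>2$, *neutral* means of zero total charge, and we reuse the auxiliary symbols of Sec. III.

By Lemma 1(b), we may delete all cosines except those of $\varphi=2\pi D$. The Gaussian covariance $E_0$ of this planar field has symbol

$$
\frac{(2\pi)^2}L\sum_p\frac{P^2}{\epsilon_{\mathbf p}+m^2}\le\frac{(2\pi)^2}L\sum_{p\neq 0}\frac1{\kappa_{xy}Q^2+\kappa_zK^2/P^2}.
$$

The last summand increases with $P$. Split the range of $p$ into finitely many short intervals and replace $P$ by its maximum on each. The mean of $P$ is $4/\pi$, so for some $\eta>0$ and all large $L$,

$$
E_0\le\frac1{(1+\eta)^2}\sum_i\frac1{\kappa_i^yQ^2+\kappa_i^zK^2},\qquad\Delta:=\sum_i\frac1{4\pi\sqrt{\kappa_i^y\kappa_i^z}}<2.\tag{17}
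$$

Indeed, $\Delta$ can be made arbitrarily close to $4/\kappa$.

A *current* $J$ is a family of lattice vector fields $J^i$, with energy $\|J\|^2=\sum_{i,u}[(J_y^i)^2/\kappa_i^y+(J_z^i)^2/\kappa_i^z]$. It *carries* a charge distribution $n$ if every $J^i$ has divergence $n$. In that case Thomson's principle gives $E_0(n)\le(1+\eta)^{-2}\|J\|^2$.

For a square $U$, the Neumann energy $\mathcal N_U(n)$ is the least energy of a current inside $U$ that carries $n$. The Dirichlet energy $\mathcal D_U(n)$ is the least energy when current may leave through the boundary.

The *gas* with energy $E$ gives integer charges $n$ the weight $e^{-E(n)/2}\prod_uI_{n(u)}(2\alpha_x)$, where $I_n$ is the modified Bessel function. Its characteristic function is $\mathbf E\cos(\psi\cdot n)=Z(\psi)/Z(0)$. By eq. (5),

$$
\mathbf E(\psi\cdot n)^2\le\sup_{n\ \rm real}(\psi\cdot n)^2/E(n).\tag{18}
$$

We also allow $E$ to be infinite unless certain sets of sites are neutral. For the field, this adds an independent uniform phase on each such set.

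Fix a large integer $\lambda$. Let $A_0=\{0\}$, and let $A_{k+1}$ be the union of the sets $A_k+10\lambda^kv$ with $v\in\mathbb Z^2$ and $|v|_\infty\le\lambda/20$. Since $\Delta<2$, we can choose $\lambda$ so that the number $b$ of copies obeys $2\lambda^\Delta<b<\lambda^2$. We call translates of $A_k$ *blocks* of level $k$.

The set $A_k$ lies in the square of radius $\lambda^k$. Let $V_k$ be the square of radius $3\lambda^k$. Let $v_k$ be the probability that the gas on $A_k$ with energy $\mathcal D_{V_k}$ is not neutral.

**Lemma 4.** *$v_k\ge1/(2b)$ for infinitely many $k$.*

*Proof.* Suppose $v_k<1/(2b)$ for all $k\ge k_0$. Fix a large $k_1$ and use the energy $\mathcal D_{V_{k_1}}$. For a block $B\subseteq A_{k_1}$, let $Z_M(B)$ be the partition function of charges on $B$ with total $M$. Adding a uniform phase $\theta$ on $B$ shows that $Z_M/Z_0=\langle\cos M\theta\rangle\le1$. Put $\varrho(B)=Z_1(B)/Z_0(B)$.

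Let $B$ consist of blocks $B_1,\dots,B_b$ of level $k\ge k_0$. Let $Z^{(0)}$ be the weight of the configurations in which all of them are neutral. Let $Z^{(j)}$ be the weight when $B_j$ has charge one and the others are neutral. With an independent phase on each block, $Z^{(j)}/Z^{(0)}=\langle\cos\theta_j\rangle$. Deleting the other blocks and using Lemma 1(a) gives $Z^{(j)}\ge\varrho(B_j)Z^{(0)}$.

Lemma 1(c), averaged over constant shifts on $B_j$, shows that the probability that $B_j$ is neutral increases with the energy. Drop the neutrality of $B$ and lower the energy to the sum of the Dirichlet energies of $b$ disjoint copies of $V_k$. A union bound then gives $Z^{(0)}\ge(1-bv_k)Z_0(B)$. Hence

$$
\varrho(B)\ge\frac12\sum_{j=1}^b\varrho(B_j).\tag{19}
$$

At level $k_0$, a single unit charge gives $\varrho\ge c\lambda^{-\Delta k_1}$, with $c$ independent of $k_1$. Iterating eq. (19) yields $1\ge c(b/2)^{k_1-k_0}\lambda^{-\Delta k_1}$, which fails for large $k_1$. ∎

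Take $k$ as in Lemma 4 and put $\ell=\lambda^k$. A *cell* is a translate of the square $U=[-2\sigma\ell,2\sigma\ell]^2$, of side $s$, holding three blocks centered at $0$, $\sigma\ell e_y$ and $\sigma\ell e_z$. Let $\mu_U$ be the uniform probability on $U^\circ=[-2\sigma\ell,-\sigma\ell]^2$.

Consider the gas on the three blocks with energy $\mathcal N_U(n-M\mu_U)$, where $M$ is the total charge. With the dipole moment $d=\sum_uu\,n(u)$, define

$$
\chi(\theta)=\mathbf E\cos M\theta,\qquad\xi(a)=\mathbf E[\cos(a\cdot d/s)\mid M=0].
$$

Both take values in $(0,1]$. App. C deduces the following from Lemma 4.

**Lemma 5.** *There are constants $\sigma,c,C$ independent of $k$, and for each such $k$ an integer $1\le M_0\le C$, with*

$$
1-C\theta^2\le\chi(\theta)\le1-c(1-\cos M_0\theta),\tag{20}
$$

$$
1-C|a|^2\le\xi(a)\le1-c|a|^2\quad\text{for }|a|\le c.\tag{21}
$$

## VI. Screening effects on many scales

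By eq. (21), arbitrarily large cells have a polarizability bounded away from zero. Following the dielectric picture of Ref. [3], we now show that the contributions of widely separated scales add up.

Fix a large integer $N$. In this section the constants $C$ depend neither on $N$ nor on the lengths chosen below.

Tile a square of side about $L/2$, centered at the origin, $N+1$ times, using cells of sides $s_1\ll\dots\ll s_{N+1}$. We call the tilings *generations*, and the last one the *top*. The cells of each lower generation are grouped into *panels* $\Pi$ of $R\times R$ cells.

The *singular set* of a cell consists of its blocks and the boundaries of $U$ and $U^\circ$. Discard a panel if its distance to a singular set of a higher generation is less than $\Theta$ times its side. Both $\Theta$ and $R$ will depend only on $N$.

A block has $b^k=o(\lambda^{2k})$ sites. We can thus choose the $s_j$ one after another so that the retained cells of every generation cover all but a fraction $1/N$ of the edges in each top cell. We keep the cosines only on the blocks of retained cells. These blocks are disjoint.

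**Lemma 6.** *Let each retained cell hold a real neutral charge $\nu_U$, supported on its singular set up to a multiple of $\mu_U$. Let $d_\Pi$ be the total dipole moment of the cells of $\Pi$. For suitable $\Theta=CN$ and $T=CN^2$, some current carrying $\sum_U\nu_U$ obeys*

$$
\|J\|^2\le(1+\eta)\Big[\sum_U\mathcal N_U(\nu_U)+T\sum_\Pi\frac{|d_\Pi|^2}{|\Pi|}\Big].\tag{22}
$$

*Proof.* Let $J_j$ be the sum of the optimal Neumann currents of generation $j$, and take $J=\sum_jJ_j$. Away from the singular set, $J_j$ derives from potentials with locally constant Laplacian. Its Cartesian components are therefore discrete harmonic there.

A function $v$ that is harmonic on a square of side $r$ obeys $|\nabla v|^2\le Cr^{-4}\sum v^2$ on the concentric square of half the side [16]. Let $j<j'$. Applying this estimate around each retained panel of generation $j$ shows that, on these panels, $J_{j'}$ differs from its panel averages by at most $C\Theta^{-1}\|J_{j'}\|$ in norm. The sum of $J_j^i$ over a panel is $-d_\Pi$. Hence

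$$
|(J_j,J_{j'})|\le C\|J_{j'}\|\Big[\frac{\|J_j\|}\Theta+\Big(\sum_{\Pi\text{ in generation }j}\frac{|d_\Pi|^2}{|\Pi|}\Big)^{1/2}\Big].
$$

Summing over $j<j'$ and applying the Cauchy–Schwarz inequality gives eq. (22). ∎

Next we let the top cells exchange charge. Let $M_U$ be their total charges, and let $I$ be a flow on the coarse grid of top cells with $\operatorname{div}I=M$. Translating $\mu_U$ along straight lines gives a current $\mathcal J$ that carries $\sum_UM_U\mu_U$. The part due to a coarse edge $e$ is bounded by $C|I_e|/s_{N+1}$, and is affine on each of boundedly many rectangles.

Let $\mathcal J_\Pi$ be the mean of $\mathcal J$ on $\Pi$. On each cell $U$ of $\Pi$, put the constant current $\mathcal J_\Pi/N$ and call its divergence $f_U$. This charge lies on the boundary of $U$. For large $s_{N+1}$, the panel averages of each generation approximate $\mathcal J$ with squared error at most $C|I|^2/N$. The constant currents of all $N$ generations therefore add up to $\mathcal J$, apart from a remainder of energy at most $C|I|^2/N$.

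Apply Lemma 6 with $\nu_U=n_U-M_U\mu_U$ on top cells and $\nu_U=n_U+f_U$ on lower cells. Adding the remainder, we obtain for all real charges

$$
E_0(n)\le\sum_{U\ \rm top}\mathcal N_U(n_U-M_U\mu_U)+E_1,\tag{23}
$$

$$
E_1=\min_{\operatorname{div}I=M}\Big[\sum_{U\ \rm lower}\mathcal N_U(n_U+f_U)+T\sum_\Pi\frac{|d_\Pi|^2}{|\Pi|}+\frac CN|I|^2\Big].\tag{24}
$$

The same bound holds if $n$ contains multiples of $\mu_U$ for top cells $U$.

The form $E_1$ is the covariance of a field on the lower blocks and of variables $\theta_U$ conjugate to the $M_U$. Let $\langle\cdot\rangle_1$ denote this measure with the lower cosines included. In it, the $\theta_U$ share a uniform phase that is independent of their differences. Including the top cosines multiplies the measure by $\prod_U\chi(\theta_U)$, and we call the result $\langle\cdot\rangle_2$. Lemma 1(b) and eq. (23) give

$$
\langle(\mu_U\cdot\varphi-\mu_{U'}\cdot\varphi)^2\rangle\le\langle(\theta_U-\theta_{U'})^2\rangle_2.\tag{25}
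$$

The next lemma says that $\theta$ has a stiffness of order $N$.

**Lemma 7.** *If $R$ and then $s_{N+1}$ are large enough, every function $t$ on coarse edges with $\max_e|t_e|\le\sqrt N$ satisfies*

$$
\langle e^{t\cdot\nabla\theta}\rangle_2\le\langle e^{t\cdot\nabla\theta}\rangle_1\le e^{C|t|^2/N}.\tag{26}
$$

*Proof.* The first inequality is Lemma 1(b). In the second, only charges $M$ proportional to $\operatorname{div}t$ enter. We increase $E_1$ by taking $I$ to be the corresponding multiple of $t$.

The panels are then independent. On a cell of $\Pi$, the field is the sum of a Neumann field $\varphi_U$, a uniform phase, and a tilt $a_\Pi\cdot u$. Before reweighting, $a_\Pi$ is Gaussian with covariance $T/|\Pi|$. Up to a sign, the observable becomes

$$
\sum_Uf_U\cdot\varphi_U+\sum_\Pi a_\Pi\cdot v_\Pi+\text{an independent Gaussian of variance }C|t|^2/N.
$$

Here $f_U$ is computed from $I=t$. The vector $v_\Pi$ is the total dipole moment of the $f_U$ in $\Pi$, so $|v_\Pi|\le|\Pi||\mathcal J_\Pi|/N$. Summing over the $N$ generations,

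$$
\sum_U\mathcal N_U(f_U)+\sum_\Pi\frac{|v_\Pi|^2}{|\Pi|}\le\frac{C|t|^2}N.
$$

By the Cauchy–Schwarz inequality and Lemma 1(b), it remains to control the tilts.

If $s$ is the cell side, $a=sa_\Pi$ has density proportional to $e^{-R^2|a|^2/(2T)}\xi(a)^{R^2}$. By eq. (21), the integral of this function is at least $cR^{-2}$. Its integral against $|a|^2$ is at most

$$
CR^{-4}+\int_{|a|>c}|a|^2e^{-R^2|a|^2/(2T)}\,d^2a.
$$

For $R$ large in terms of $T$, we get $\langle|a_\Pi|^2\rangle\le C/|\Pi|$, with $C$ independent of $T$.

Lemma 1(b) also gives $\langle e^{v\cdot a_\Pi}\rangle\le e^{T|v|^2/(2|\Pi|)}$, which bounds the higher moments. Since $a_\Pi$ is symmetric, Taylor expansion gives $\langle e^{v\cdot a_\Pi}\rangle\le e^{C|v|^2/|\Pi|}$ whenever $|v|^2/|\Pi|$ is small in terms of $T$. This condition holds for $v=2v_\Pi$, because $|v_\Pi|^2/|\Pi|\le C|\Pi|/s_{N+1}^2$. ∎

## VII. Locking of the dipole field

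We finish with a Peierls argument in the measure $\langle\cdot\rangle_2$. Let $M_0$ be the integer of Lemma 5 for the top generation. Group the top cells into *districts* of $H\times H$ cells. A district is

- *steep* if $|\nabla\theta|>H^{-2}$ on some coarse edge that touches it;
- *unpinned* if all its $\theta_U$ are farther than $1/M_0$ from $(2\pi/M_0)\mathbb Z$;
- *bad* if it is steep or unpinned, and *good* otherwise.

For large $H$, all $\theta_U$ in a good district lie within $2/M_0$ of one point of $(2\pi/M_0)\mathbb Z$. Neighboring good districts share that point.

Let $\mathcal S$ be a set of districts. If all are steep, choose one steep edge for each, together with its sign. At least $|\mathcal S|/2$ of these edges are distinct. Taking $t_e=\pm\sqrt N$ on them in eq. (26) gives

$$
\operatorname{Prob}(\text{all of }\mathcal S\text{ steep})\le\big(CH^2e^{-\sqrt N/(2H^2)}\big)^{|\mathcal S|}.\tag{27}
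$$

This holds in both $\langle\cdot\rangle_1$ and $\langle\cdot\rangle_2$.

For a district $v$, let $\Phi_v=\prod_{U\in v}\chi(\theta_U)$. By eq. (20), $\Phi_v\le e^{-cH^2}$ if $v$ is unpinned.

We also have $\langle\Phi_v\rangle_1\ge c/H$. Indeed, for large $N$ the district is not steep with probability at least $\frac12$. The uniform phase then brings all its $\theta_U$ within $3/H$ of $2\pi\mathbb Z$ with probability at least $c/H$. On this event eq. (20) gives $\Phi_v\ge c$.

The mean $\langle\prod_{\mathcal S}\Phi_v^{-1}\rangle_2$ is the reciprocal of the mean of $\prod_{\mathcal S}\Phi_v$ in the measure with the top cosines of $\mathcal S$ deleted. Each $\Phi_v$ is a nonnegative combination of cosines. By Lemma 1(a), the latter mean is at least $\prod_{\mathcal S}\langle\Phi_v\rangle_1$. Markov's inequality gives

$$
\operatorname{Prob}(\text{all of }\mathcal S\text{ unpinned})\le\big(CHe^{-cH^2}\big)^{|\mathcal S|}.\tag{28}
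$$

Choose first $H$ and then $N$ large. By eqs. (27) and (28), all of $\mathcal S$ is bad with probability at most $q_0^{|\mathcal S|}$, where $q_0$ is as small as we wish. Clusters of bad districts, with diagonal contacts allowed, then have exponential tails. So does $r_U$, defined as one plus the largest diameter of a bad cluster that contains or surrounds $U$.

Fix top cells $U,U'$ and a path of districts between them. The outer boundary of a bad cluster is a connected set of good districts. Rerouting the path along these boundaries gives a good path that starts within $Cr_U$ of $U$ and ends within $Cr_{U'}$ of $U'$, unless these two neighborhoods overlap. In either case,

$$
|\theta_U-\theta_{U'}|\le4+\sum_{e\text{ in the two neighborhoods}}|\nabla\theta_e|.
$$

The rerouting can fail only if one of the clusters involved reaches the edge of the tiled square. The probability of this tends to zero as $L\to\infty$.

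The gradients have bounded fourth moments by eq. (26). The Cauchy–Schwarz inequality now bounds the right side of eq. (25), as $L\to\infty$, uniformly in $U$ and $U'$. Finally, for $u\in U$ the variance of $\varphi(u)-\mu_U\cdot\varphi$ is at most its Gaussian value, which is bounded in terms of $s_{N+1}$. No constant depends on $m$. This proves Theorem 2.

## VIII. Phase diagram

Define

$$
W(u)=\limsup_{m\to0}\,\limsup_{L\to\infty}\,\langle(D(u)-D(0))^2\rangle.
$$

By Lemma 1(b), $W$ decreases with the stiffnesses and the fugacities. At fixed $\kappa_{xy}/\kappa_z$ and fixed $\alpha_I$, there is therefore a single value $\kappa_c$ above which $W$ is bounded and below which it is not. The two theorems give, for $\alpha_x>0$,

$$
\kappa_c\le2,\qquad\lim_{\alpha\to0}\kappa_c=2.\tag{29}
$$

The same holds with $x$ and $y$ exchanged.

In the regime of Theorem 1, integrating eq. (3) gives the large-distance laws

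$$
W(u)\simeq\frac4{\pi^2\kappa}\ln|u|,\qquad\langle(h(0,0,z)-h(0))^2\rangle\simeq\frac{\ln^2z}{2\pi^2\kappa},\tag{30}
$$

with relative errors $O(\alpha^{1/4})$ in the coefficients. As $m\to0$, the exact inverse propagator vanishes on the $p$- and $q$-axes. Hence no mass term, no ordinary in-plane gradient term, and no term such as $(\nabla_x^2h)^2$ is generated. This extends the second-order findings of Ref. [9] to the full theory.

## IX. Conclusion

We have shown that the lattice value $\kappa=2$ of Ref. [9] is the exact limit of stability of the fractonic liquid in the model (1). Below it, the free propagator survives at all momenta when the fugacities are small. Above it, any positive dipole fugacity locks the dipole field.

The arguments do not determine the shift of $\kappa_c$ at finite fugacity, the order of the transition, or the singularity of the correlation length. They concern the dual cosine model, and do not give the effective stiffness of a particular microscopic tiling.

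## Appendix A: Correlation inequalities

Write two independent copies of the Gaussian field as $u+v$ and $u-v$, with $u$ and $v$ independent and identically distributed. Their joint weight is

$$
\exp\Big[2\sum_aJ_a\cos(\rho_a\cdot u)\cos(\rho_a\cdot v)\Big]=\sum_n\Psi_n(u)\Psi_n(v),\tag{A1}
$$

with real functions $\Psi_n$. The differences between the two copies of $\cos(f\cdot\varphi)$, $\cosh(f\cdot\varphi)$ and $(f\cdot\varphi)^2$ are

$$
-2\sin(f\cdot u)\sin(f\cdot v),\qquad2\sinh(f\cdot u)\sinh(f\cdot v),\qquad4(f\cdot u)(f\cdot v).
$$

The covariance of any two such observables is thus a sum of squares, times the product of these signs. This proves (a) and the dependence on $J_a$ in (b). Lowering $E$ subtracts a sum of squares from the exponent, which proves the rest of (b).

For (c), eq. (A1) shows that $Z(s+t)Z(s-t)$ is a positive semidefinite kernel in $(s,t)$. As in Ref. [13], it follows that

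$$
2Z(\psi)Z(\psi')\le Z(0)\,[Z(\psi+\psi')+Z(\psi-\psi')].
$$

Averaging $\psi'$ over the additional Gaussian field gives (c).

Degenerate forms follow by continuity. For neutrality constraints, add a small multiple of the identity to the larger form and give the phases a large finite variance. This preserves the ordering of the forms, and we then pass to the limit.

## Appendix B: Construction of the energy shells

We use the finite-range decomposition of Ref. [17]. For $A$ in a fixed interval $(0,A_{\max}]$, it provides nonnegative polynomials $g_t(A)$ of degree at most $t$ such that, for $\ell\ge1$,

$$
\int_0^\infty g_t\,dt=\frac1A,\qquad\int_0^\ell g_t\,dt\le C\ell^2,\qquad\int_\ell^\infty g_t\,dt\le\frac C{A(1+\ell^2A)^2}.\tag{B1}
$$

*An inequality for integer charges.* Fix a small $\eta>0$. We have the Fourier series

$$
P=\sum_{r\ge1}2k_r(1-\cos rp),\qquad k_r=\frac4{\pi(4r^2-1)}.
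$$

Choose $r_0$ so that $\sum_{r\le r_0}2k_r\ge(1-\eta)4/\pi$ and $\sum_{r\le r_0}rk_r\ge4$. Put $B=\sum_{r\le r_0}r^2k_r$.

Let $\vartheta(p)\in[\frac12,1]$ be even and continuous, equal to $\frac12$ for $P\le\delta_0$ and to $1$ for $P\ge2\delta_0$. For small $\delta_0$,

$$
\mathcal M(p):=\frac{\vartheta(p)}{\sqrt{P^2+\delta_0^2}}\ge(1-\eta)\min(P^{-1},B)\ge(1-\eta)\sum_{r\le r_0}k_r\Big|\sum_{j=0}^{r-1}e^{ijp}\Big|^2.
$$

For an integer sequence $X\ne0$, let $X_r(x)=X(x)+\dots+X(x+r-1)$. If $\sum X\ne0$, then $\sum X_r^2\ge|\sum X_r|\ge r$. If $\sum X=0$, then $\sum X_r^2\ge2$ unless $X_r\equiv0$. In that exceptional case $X$ is $r$-periodic, so $\sum X_1^2\ge L/r_0$ is large. Parseval's identity thus gives

$$
\frac1L\sum_p|\hat X(p)|^2\mathcal M(p)\ge(1-2\eta)\frac4\pi.\tag{B2}
$$

If $\sum X\ne0$, the right side improves to $4(1-\eta)$.

*The covariances.* Let $A(p)=\kappa_{xy}(P^2+\delta_0^2)Q^2+\kappa_zK^2+m^2$. Let $\mathcal F_R$ denote the Fejér mean of order $R$ in $p$. Define

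$$
\mathsf C^x_\ell=(2\pi)^2(1-2\eta)\,\mathcal F_R\Big[\vartheta\int_\ell^\infty g_t(A)\,dt\Big].
$$

Define $\mathsf C^y_\ell$ by exchanging $x$ and $y$, and put $\mathsf C_\ell=\mathsf C_\ell^x+\mathsf C_\ell^y$. Property (i) follows from the degrees of $\mathcal F_R$ and $g_t$.

The functions $\ln(\vartheta/A)$ are equicontinuous in $p$, uniformly in $q$, $k$ and $m$. For large $R$ we therefore have $\mathcal F_R[\vartheta/A]\le(1+\eta)\vartheta/A$, and also $\mathcal F_R[\mathcal M]\ge(1-\eta)\mathcal M$.

We check that $\mathsf C_{\ell_0}\le\mathsf C$. If $P,Q\le\delta_0$, both cutoffs equal $\frac12$ and the bound follows. If $Q>\delta_0$, then $A\ge\kappa_{xy}\delta_0^4$, and eq. (B1) gives $\mathsf C^x_{\ell_0}\le\eta\mathsf C$ for large $\ell_0$. Since $\mathsf C^y_{\ell_0}\le(1-\eta)\mathsf C$, the bound follows again. The case $P>\delta_0$ is symmetric.

*Property (iii).* By eq. (B1),

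$$
\mathsf C^x_\ell\le\frac C{(Q^2+K^2)\,[1+\ell^2(Q^2+K^2)]^2}.
$$

The planar kernel of $[1+\ell^2(Q^2+K^2)]^{-2}$ is at most $C\ell^{-2}e^{-c|u|/\ell}$. If $\nu$ is the divergence of a flow $j$ within the $yz$-planes, it follows that

$$
\nu\cdot\mathsf C^x_\ell\,\nu\le\frac C{\ell^2}\sum_{\square}\Big(\sum_{e\in\square}|j_e|\Big)^2,\tag{B3}
$$

where the $\ell\times\ell$ squares $\square$ tile these planes.

Let $\mathbf r_0=(x_0,u_0)$ be the center of a molecule. Move each of its charges, within its own plane, to $u_0$. This writes $\rho=X\otimes\delta_{u_0}+\nu$, where $\nu$ comes from a flow of total length at most $w(\rho)$. For the molecules in (iii) we have $X=0$, and each $\ell'\times\ell'$ square meets boundedly many of their flows. Applying eq. (B3) and its analogue for $\mathsf C^y$ to linear combinations proves (iii).

*Property (ii).* By symmetry assume $X\ne0$, and use $\Gamma\ge\Gamma_*:=\mathsf C^x_{\ell_*}-\mathsf C^x_{\ell'}$. By eq. (B3), $\nu\cdot\Gamma_*\nu\le C$.

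Since $\ell'<L$, the torus average of $g_t(A)$ over $(q,k)$ equals its Brillouin-zone average. Restrict the latter to the annulus

$$
\ell'^{-2}\le\kappa_{xy}(P^2+\delta_0^2)q^2+\kappa_zk^2\le\ell_*^{-2}.
$$

By eq. (B1), $\int_{\ell_*}^{\ell'}g_t\,dt\ge A^{-1}-C\ell_*^2-C\ell'^{-2}A^{-2}$. Using $m\le1/\ell'$, we get

$$
\int\frac{dq\,dk}{(2\pi)^2}\int_{\ell_*}^{\ell'}g_t(A)\,dt\ge\frac{\ln(\ell'/\ell_*)-C}{2\pi\kappa\sqrt{P^2+\delta_0^2}}.
$$

Combining this with eq. (B2) and the triangle inequality for the $\Gamma_*$-norm gives

$$
\tfrac12\,\rho\cdot\Gamma\rho\ge(1-6\eta)\frac4\kappa\ln\frac{\ell'}{\ell_*}-C.
$$

Take $\tau_*=1-\eta$ and $\Delta=\min\{3,(1-7\eta)4/\kappa\}$. For small $\eta$ we have $\Delta>2$, because $\kappa<2$. If $\sum\rho\ne0$, the exponent is larger by a factor $\pi$ and so exceeds $5$. This proves Lemma 2.

## Appendix C: Charge fluctuations of a cell

Let $\mathbf P_0$ be the product of the gases of Lemma 4 on the three blocks. For one block, let $\psi$ be a function on the square of radius $2\ell$. Cutting $\psi$ off outside the block and using eq. (18) gives

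$$
\mathbf E_0(\psi\cdot n)^2\le C\big(\|\psi\|_\infty^2+\ell^2\|\nabla\psi\|_\infty^2\big).
$$

Let $n^i_\partial$ be the charge swept onto the boundary of $V_k$ by the Poisson kernel of the $i$th Laplacian in eq. (17). On the square of radius $2\ell$, this kernel is $O(\ell^{-1})$ and its gradient is $O(\ell^{-2})$ [16]. Let $M_B$ be the charge of the block and $d_B$ its dipole moment about its center. Then

$$
\Upsilon=M_B^2+\ell^{-2}|d_B|^2+\ell\sum_i\|n_\partial^i\|_2^2
$$

has bounded mean.

Since $v_k\ge1/(2b)$, some $1\le M_0\le C$ has $\mathbf P_0(M_B=\pm M_0)\ge c$. As $Z_M\le Z_0$, we also have $\mathbf P_0(M_B=0)\ge c$. Prescribe any three block charges from $\{0,\pm M_0\}$, and require $\Upsilon\le C_1$ for each block. By Markov's inequality, this event has $\mathbf P_0$-probability at least $c$ for a constant $C_1$ independent of $\sigma$. Fix an integer $\sigma\ge\max(10,12\sqrt{C_1})$.

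The optimal Dirichlet currents are orthogonal to all currents that have no divergence in the three copies of $V_k$. Therefore

$$
\mathcal N_U(n-M\mu_U)=\sum_{\rm blocks}\mathcal D_{V_k}(n)+\sum_i\mathcal N^i_U\Big(\sum_{\rm blocks}n^i_\partial-M\mu_U\Big),\tag{C1}
$$

where $\mathcal N_U^i$ is the $i$th part of the Neumann energy. The last sum is nonnegative. On the events above it is bounded independently of $k$, by the trace and Poincaré inequalities in $U$. Each of these events thus has probability at least $c$ in the gas of the cell.

The block charges $(M_0,0,0)$ give the upper bound in eq. (20).

For the block charges $(-M_0,M_0,0)$ and $(-M_0,0,M_0)$, the moment $d$ lies within $\sigma\ell/4$ of $M_0\sigma\ell e_y$ and $M_0\sigma\ell e_z$, respectively. For any $a$, one of these two events has $c|a|\le|a\cdot d|/s\le C|a|$. This gives the upper bound in eq. (21).

Finally, eqs. (18) and (C1) give $\mathbf EM^2\le C$ and $\mathbf E[|d|^2\mid M=0]\le Cs^2$. These imply the two lower bounds, and Lemma 5 follows.
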